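\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oq}{Open Problem}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{\bfseries On the Node-Averaged Complexity of the\\ Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distributed Lov\'asz Local Lemma (LLL) asks the nodes of a network to avoid $n$ bad events, each of which has probability at most $p$ and shares variables with at most $d$ others. Already for constant $d$, its \emph{worst-case} complexity is $\Omega(\log\log n)$ with randomization and $\Omega(\log n)$ without. Under a polynomial criterion $p\le d^{-C}$, Davies-Peck (STOC 2025) showed that $O(\log\log_{1/p}n)$ randomized rounds suffice \emph{on average per node}.

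We determine the randomized node-averaged complexity of the LLL as a function of $d$ and $p$. Under a polynomial criterion, it is $\Theta\bigl(1+\sqrt{d/\log(1/p)}\bigr)$. The upper bound holds for every $n$, and the lower bound holds for all sufficiently large $n$. The lower bound also shows that, if $d$ may grow with $n$, then $\Omega(\log\log\log n/\log\log\log\log n)$ rounds are needed on average.

For constant $d$, we further show that the deterministic node-averaged complexity is $\Theta(\log^* n)$. Hence, on general bounded-degree graphs, every locally checkable problem with randomized worst-case complexity $o(\log n)$ has deterministic node-averaged complexity $O(\log^* n)$.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL)~\cite{EL75} concerns bad events that are defined over independent random variables. If each event has probability at most $p$ and shares variables with at most $d$ other events, and if $ep(d+1)\le 1$, then some assignment avoids all the events. In the distributed version, each event is a node of a network, and two nodes are adjacent if their events share a variable. The nodes have to find such an assignment in the \LOCAL{} model. One often assumes a \emph{polynomial criterion}, that is, $p\le d^{-C}$ for a sufficiently large constant $C$. This version has a central role in the area: on bounded-degree graphs, every locally checkable labeling (LCL) problem with randomized complexity $o(\log n)$ reduces to it~\cite{CP19}.

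A random assignment already avoids almost all the events. It is therefore natural to expect that a typical node can stop long before the last one does. The \emph{node-averaged complexity}, which is the mean termination time of the nodes, measures to what extent this is true. The difficulty is that an output cannot be taken back, so a node may stop only when it is sure that the others can still complete the solution. In this paper, we find out how long it takes to become sure of this. We first review what is known.

\para{Previous results on node-averaged complexity.}
Feuilloley~\cite{Feu17} showed that averaging does not help deterministic algorithms for LCLs on cycles. Barenboim and Tzur~\cite{BT19} showed that it does help for coloring sparse graphs. Balliu, Ghaffari, Kuhn, and Olivetti~\cite{BGKO22} solved sinkless orientation, a special case of the LLL, with deterministic node-averaged complexity $O(\log^* n)$. The work on which we build is by Balliu, Brandt, Kuhn, Olivetti, and Schmid~\cite{BBKOS23}. They proved that on bounded-degree \emph{trees}, all LCLs with worst-case complexity $O(\log n)$ have node-averaged complexity $O(\log^* n)$ deterministically and $O(1)$ with randomization. The landscape on trees was completed in~\cite{BBKOS24}. These results rest on rake-and-compress decompositions, which general graphs do not have.

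\para{The distributed complexity of the LLL.}
Following Moser and Tardos~\cite{MT10}, Chung, Pettie, and Su~\cite{CPS17} gave a randomized algorithm that takes $O(\log_{1/p}n)$ rounds under a polynomial criterion. The algorithm of Fischer and Ghaffari~\cite{FG17}, combined with the network decomposition of~\cite{RG20}, takes $O(d^2)+\operatorname{poly}\log\log n$ rounds. Davies~\cite{Dav23} reduced the first term to $O(d/\log d)$; see~\cite{FGHMN26} for recent progress on $\operatorname{poly}\log\log n$ worst-case bounds. Even for constant $d$, one needs $\Omega(\log\log n)$ randomized and $\Omega(\log n)$ deterministic rounds in the worst case~\cite{BFH16,CKP19}.

The result closest to ours is the randomized node-averaged bound $O(\log\log_{1/p}n)$ of Davies-Peck~\cite{DP25}. The worst-case lower bounds say nothing about the average. To our knowledge, it was open whether the LLL has randomized node-averaged complexity $O(1)$ for all $d$. It also seems to have been open whether its deterministic node-averaged complexity is $o(\log n)$, even for constant $d$.

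\subsection{Our Contributions}

Throughout, $C$ is a sufficiently large absolute constant. Our main result consists of two matching bounds.

\begin{theorem}\label{thm:rand}
Let $d\ge2$ and $p\le d^{-C}$. The LLL can be solved with randomized node-averaged complexity $O\bigl(1+\sqrt{d/\log(1/p)}\bigr)$.
\end{theorem}

The algorithm never errs and does not need to know $n$. The bound holds for the expected running time of each single node. We remark that some bound that is polynomial in $d$ can be extracted from the shattering algorithms of~\cite{FG17,Dav23}. The point of Theorem~\ref{thm:rand} is the square root, which turns out to be optimal.

\begin{theorem}\label{thm:lower}
Let $d\ge3$ and $p\le 1/e$. There is a family of solvable $n$-node LLL instances with parameters $d$ and $p$ on which every deterministic or randomized algorithm has node-averaged complexity at least
\[
\Omega\left(\min\left\{\sqrt{\frac{d}{\log(1/p)}},\ \frac{\log\log\log n}{\log d}\right\}\right)-O(1).
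\]
\end{theorem}

So for $p=d^{-C}$ and large $n$, the node-averaged complexity of the LLL is $\Theta(\sqrt{d/\log d})$. With $d=\lceil(\log\log\log n)^2\rceil$, we get a lower bound of $\Omega(\log\log\log n/\log\log\log\log n)$ under every polynomial criterion. This rules out $O(1)$, and also $O(\log^* n)$, for unbounded degrees. We do not close the gap to the upper bound of~\cite{DP25} when the complexity is expressed in terms of $n$ alone.

We then turn to deterministic algorithms.

\begin{theorem}\label{thm:det}
Let $d\ge2$ and $0<p\le d^{-C}$ be constants. The deterministic node-averaged complexity of the LLL is $\Theta(\log^* n)$.
\end{theorem}

The reduction of Chang and Pettie~\cite{CP19} gives the following consequence.

\begin{corollary}\label{cor:lcl}
Let $\Pi$ be an LCL problem on graphs of maximum degree $\Delta=O(1)$ that has randomized worst-case complexity $o(\log n)$. Then $\Pi$ has deterministic node-averaged complexity $O(\log^* n)$ and randomized node-averaged complexity $O(1)$.
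\end{corollary}

Compared to~\cite{BBKOS23}, this assumes more about the problem, but it applies to all bounded-degree graphs. An example is $\Delta$-coloring of graphs without a $(\Delta+1)$-clique, for constant $\Delta\ge3$. This problem has sublogarithmic randomized complexity~\cite{GHKM18}. Thus, a deterministic algorithm can solve it in $O(\log^* n)$ rounds on average, although some nodes need $\Omega(\log n)$ rounds~\cite{CKP19}.

\subsection{High-level Ideas and Challenges}

\para{Buffers on trees.}
The key idea of~\cite{BBKOS23} is to let a large part of the graph terminate while the global computation is still running. To this end, their algorithm inserts an artificial compress path between that part and the undecided nodes. The path acts as a buffer. The labels at one end are final, and yet the other end retains all the freedom that the worst-case algorithm needs. The buffers are placed so that the number of undecided nodes decays quickly. We follow this plan. The challenge is to find out what a buffer is for the LLL, on an arbitrary graph, and how wide it has to be.

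\para{Buffers for the LLL.}
Here, the undecided nodes retain enough freedom if every event has small probability conditioned on the final values. Suppose that we have an assignment with very few violated events, and that we make it final everywhere except near these events. An event on the border then sees some subset of its variables fixed. There can be $2^d$ such subsets, and some of them may make the event likely.

We therefore let the assignment fade out gradually. Each variable gets a layer in $\{1,\dots,L\}$, and at distance about $2j$ from the violations we fix only the first $j$ layers. Every event now sees some complete layers and an arbitrary part of one further layer. Asking that all these patterns are harmless is again an LLL instance. This condition is a relative of the notions of fragility and resilience in~\cite{GHK18,Dav23}.

\para{The width of the buffer.}
A union bound over the subsets of a layer, as used in~\cite{Dav23}, requires about $d/\log(1/p)$ layers. We replace it by a maximal inequality, which we derive from the Efron--Stein decomposition. It shows that about $\sqrt{d/\log(1/p)}$ random layers suffice, provided that their sizes decrease linearly.

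\para{Removing randomness.}
With randomization, the undecided nodes form tiny components, and one buffer is enough. A deterministic algorithm can only ensure that there are few undecided nodes, so it has to repeat the construction. Each repetition weakens the LLL criterion. We restore the criterion by taking the random seeds of a sublogarithmic algorithm as the new variables. This step comes from~\cite{CP19,FG17}, and Bernshteyn~\cite{Ber23} alternates it with partial solutions to prove a measurable LLL. There, it suffices that the undecided part tends to zero. We need it to shrink faster than the running time grows. Buffers achieve this, because they let a long computation fix variables without increasing the dependency degree.

\para{The lower bound.}
We consider the task of orienting edges so that no node has much more than half of its edges incoming. Suppose that many nodes of a high-girth graph stop within $t$ rounds. As in the lower bound of~\cite{BBKOS23}, we take their most likely output and force it to appear in a larger instance. Our larger instance is a stack of $O(t)$ copies of the node set, in which each oriented edge leads one level up. The nodes in the middle cannot see the difference, and they send more flow upwards than the upper levels can absorb.

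\section{Road Map}

\para{Definitions and known tools.} Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:known} states the worst-case algorithms that we use as black boxes.

\para{An optimal randomized algorithm.} Section~\ref{sec:buffer} constructs buffers and proves Theorem~\ref{thm:rand}.

\para{A deterministic algorithm.} Section~\ref{sec:det} applies buffers repeatedly and proves Theorem~\ref{thm:det}.

\para{A matching lower bound.} Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. It depends only on Section~\ref{sec:prelim}.

\para{Open questions and LCLs.} Section~\ref{sec:open} lists what remains open. Appendix~\ref{app:lcl} derives Corollary~\ref{cor:lcl}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm, $B_t(v)$ for the set of nodes within distance $t$ of $v$, and $N[v]=B_1(v)$.

\para{LLL instances.}
An \emph{instance} consists of independent random variables with finite ranges and of one event $A_v$ for each node $v$. Each event is determined by a specified set of variables. In the \emph{dependency graph} $G$, two nodes are adjacent if these sets intersect. It is convenient to work with $D=d+1\ge3$. A \emph{$(D,p)$-instance} is one in which $|N[v]|\le D$ and $\Pr[A_v]\le p$ for all $v$. Note that $|B_t(v)|\le D^t$.

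Initially, a node knows $D$, $p$, its event, the distributions of its variables, and which of these it shares over which incident edge. It must output a value for each of its variables. A node \emph{fails} if its output makes its event occur or disagrees with the output of a neighbor on a shared variable. A \emph{solution} is an output in which no node fails.

\para{Node-averaged complexity.}
Nodes communicate over $G$ in synchronous rounds, with no limit on message size or local computation. They know $n$ and have unique identifiers from $\{1,\dots,n^{O(1)}\}$. In a randomized algorithm, each node also has a private random \emph{seed}, and the output must be a solution with probability at least $1-1/n$. Let $T_v$ be the round in which $v$ terminates. As in~\cite{BGKO22,BBKOS23}, the node-averaged complexity is the maximum of $\frac1n\sum_v\E[T_v]$ over all instances and identifier assignments.

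In our algorithms, a node that has terminated sends no further messages. Theorem~\ref{thm:lower} holds even if nodes keep forwarding messages after they have given their output.

\section{Worst-Case Algorithms for the LLL}\label{sec:known}

Nothing in this section is new. We use two algorithms, for which the following weak bounds suffice.

\begin{lemma}[\cite{CPS17,FG17,RG20}]\label{lem:known}
There is an integer $c_0\ge3$ such that, for all $D\ge3$, $p\le D^{-c_0}$, and $N\ge1/p$, all $(D,p)$-instances with at most $N$ nodes can be solved with probability at least $1-1/N$
\begin{enumerate}
\item[(a)] in at most $c_0\log N/\log(1/p)$ rounds \cite{CPS17}, and
\item[(b)] in at most $(D\log\log N)^{c_0}$ rounds \cite{FG17,RG20}.
\end{enumerate}
\end{lemma}

Both algorithms are given $N$ in place of $n$, and we let them draw their identifiers at random. The seed of a node consists of such an identifier and of finitely many samples of variables, so it has a finite range. Following Chang and Pettie~\cite{CP19}, we also run the algorithms on instances with more than $N$ nodes. A node that has no output when the time is up outputs default values.

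\begin{lemma}[\cite{CP19}]\label{lem:pretend}
Consider an algorithm from Lemma~\ref{lem:known} that runs for $R$ rounds, and assume $D^{R+2}\le N$. On a $(D,p)$-instance of any size, each node $v$ fails with probability at most $1/N$. Whether it fails depends only on the seeds in $B_{R+1}(v)$.
\end{lemma}
\begin{proof}
Whether $v$ fails is determined by the outputs in $N[v]$, and hence by the inputs and seeds in $B_{R+1}(v)$. These inputs do not change if we delete all events outside $B_{R+2}(v)$. What remains is a $(D,p)$-instance with at most $N$ nodes.
\end{proof}

\section{An Optimal Randomized Algorithm}\label{sec:buffer}

Let $c=135c_0$. In this section we fix a $(D,p)$-instance with $p\le D^{-c}$, and we set
\[
q=p^{1/8},\qquad L=\left\lceil\sqrt{8D/\ln(1/p)}\right\rceil .
\]
Note that $L\le D$. Section~\ref{ssec:buffer} shows how to build a buffer, Section~\ref{ssec:safe} shows that $L$ layers are enough, and Section~\ref{ssec:alg} gives the algorithm.

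\subsection{The Buffer Construction}\label{ssec:buffer}

Each variable is \emph{owned} by the node with the smallest identifier among those that use it. Let $X_u$ be the (possibly empty) tuple of variables owned by $u$. The $X_u$ are independent, and $A_v$ is determined by $(X_u)_{u\in N[v]}$. For a node set $F$, we write $X_F=(X_u)_{u\in F}$.

\begin{definition}[schedule, safe node]\label{def:safe}
A \emph{schedule} gives each node $u$ a value $x_u$ for $X_u$ and a \emph{layer} $\lambda_u\in\{1,\dots,L\}$. A node $v$ is \emph{safe} if $\Pr[A_v\mid X_F=x_F]\le q$ for every $j\in\{1,\dots,L\}$ and every set $F$ with
\[
\{u\in N[v]:\lambda_u<j\}\ \subseteq\ F\ \subseteq\ \{u\in N[v]:\lambda_u\le j\}.
\]
\end{definition}

\begin{definition}[buffer]\label{def:buffer}
Given a schedule, let $U$ be the set of unsafe nodes, and let
\[
a(u)=\min\{L,\ \lfloor\dist(u,U)/2\rfloor\}.
\]
A node $u$ is \emph{fixed} if $\lambda_u\le a(u)$, in which case $X_u$ is permanently set to $x_u$. A node $v$ is \emph{finished} if all nodes of $N[v]$ are fixed. The \emph{residual instance} consists of the events of the unfinished nodes, with the values of the fixed nodes substituted.
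\end{definition}

All of this can be computed from the schedule in $O(L)$ rounds. The next lemma holds for every schedule, however badly it is chosen. This is why finished nodes can safely terminate.

\begin{lemma}\label{lem:buffer}
For every schedule, the following hold.
\begin{enumerate}
\item The residual instance is a $(D,q)$-instance. Each of its solutions, together with the fixed values, solves the original instance.
\item Whether $v$ is finished depends only on the layers in $N[v]$ and on $U\cap B_{2L}(v)$. If this intersection is empty, then $v$ is finished.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be any node, and let $F$ be the set of fixed nodes in $N[v]$. We claim that $\Pr[A_v\mid X_F=x_F]\le q$.

If $v\in U$, then $a(u)=0$ for all $u\in N[v]$. So $F$ is empty, and the probability is at most $p\le q$. Now let $v$ be safe. The distances from two nodes of $N[v]$ to $U$ differ by at most $2$. Hence there is a $j\in\{1,\dots,L\}$ with $a(u)\in\{j-1,j\}$ for all $u\in N[v]$. Then $F$ contains every $u\in N[v]$ with $\lambda_u<j$ and no $u$ with $\lambda_u>j$. The claim follows from Definition~\ref{def:safe}.

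For unfinished nodes, the claim is the required probability bound. For a finished node, the conditional probability is $0$ or $1$, and since $q<1$, its event is avoided. This proves the first part.

For the second part, observe that $a(u)$ is determined by $U\cap B_{2L-1}(u)$, and that $a(u)=L$ if this set is empty.
\end{proof}

\subsection{Random Schedules and Bounding the Width}\label{ssec:safe}

In a \emph{random schedule}, each $x_u$ is drawn from the distribution of $X_u$, and each $\lambda_u$ is the minimum of two uniform elements of $\{1,\dots,L\}$. All choices are independent.

We use the Efron--Stein decomposition (see \cite[Section~8.3]{OD14}). Every real function $g$ of independent variables $(X_u)_{u\in M}$ can be written as $g=\sum_{W\subseteq M}g_W$, where $g_W$ depends only on $X_W$, and
\begin{equation}\label{eq:es}
\E[g_Wg_{W'}]=0\ \text{ for } W\ne W',\qquad \E[g\mid X_F]=\sum_{W\subseteq F}g_W\ \text{ for } F\subseteq M.
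\end{equation}

\begin{lemma}\label{lem:safe}
In a random schedule, each node is unsafe with probability at most $p^{1/9}$.
\end{lemma}
\begin{proof}
Fix a node $v$ and a layer $j$. Let $M=N[v]$, and let $g$ be the indicator function of $A_v$. Define the random sets $P=\{u\in M:\lambda_u<j\}$ and $Q=\{u\in M:\lambda_u=j\}$. We bound the expectation, over both values and layers, of
\[
Z_j=\max_{Q'\subseteq Q}\ \E[g\mid X_{P\cup Q'}].
\]
Let $\theta=\Pr[\lambda_u<j]$ and $\rho=\Pr[\lambda_u=j]$. With $k=L-j+1$, we have $1-\theta=k^2/L^2$ and $\rho=(2k-1)/L^2$. Therefore
\begin{equation}\label{eq:rho}
\rho^2/(1-\theta)\le 4/L^2 .
\end{equation}

For $S\subseteq M$, let $Y_S=\sum_{S'\subseteq P\setminus S}g_{S\cup S'}$. By~\eqref{eq:es}, for each $Q'\subseteq Q$ we have $\E[g\mid X_{P\cup Q'}]=\sum_{S\subseteq Q'}Y_S$. It follows that $Z_j\le\sum_{S\subseteq Q}|Y_S|$. The event $S\subseteq Q$ has probability $\rho^{|S|}$. It is independent of $Y_S$, because $Y_S$ does not depend on the layers of the nodes in $S$. Hence
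\[
\E[Z_j]\le\sum_{S\subseteq M}\rho^{|S|}\sqrt{\E[Y_S^2]}
\le\Biggl(\sum_{S\subseteq M}\Bigl(\frac{\rho^2}{1-\theta}\Bigr)^{|S|}\Biggr)^{1/2}
\Biggl(\sum_{S\subseteq M}(1-\theta)^{|S|}\,\E[Y_S^2]\Biggr)^{1/2},
\]
where the second step is the Cauchy--Schwarz inequality.

By~\eqref{eq:rho}, the first sum on the right is at most $(1+4/L^2)^D\le e^{4D/L^2}\le p^{-1/2}$. For the second sum, orthogonality gives $\E[Y_S^2]=\sum_{W\supseteq S}\theta^{|W\setminus S|}\,\E[g_W^2]$. So the second sum equals
\[
\sum_{W\subseteq M}\E[g_W^2]\sum_{S\subseteq W}(1-\theta)^{|S|}\theta^{|W\setminus S|}
=\sum_{W\subseteq M}\E[g_W^2]=\E[g^2]\le p .
\]
We conclude that $\E[Z_j]\le p^{1/4}$.

Node $v$ is unsafe exactly if $Z_j>q$ for some $j$. By Markov's inequality and a union bound, this has probability at most $Lp^{1/4}/q\le Dp^{1/8}$. Since $D\le p^{-1/72}$, this is at most $p^{1/9}$.
\end{proof}

Finding a good schedule is thus an LLL problem itself. The \emph{schedule instance} has one variable $(x_u,\lambda_u)$ for each node $u$, distributed as in a random schedule. The event of $v$ is that $v$ is unsafe, and it uses the variables of $N[v]$. This is a $(D^2,p^{1/9})$-instance with dependency graph $G^2$, and it satisfies the criterion of Lemma~\ref{lem:known}.

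\begin{corollary}\label{cor:schedule}
Run an algorithm from Lemma~\ref{lem:known} on the schedule instance, with parameter $N$ and running time $R$, where $D^{2R+4}\le N$. Let each node $u$ adopt the pair $(x_u,\lambda_u)$ from its own output. Then each node $v$ is unsafe with probability at most $1/N$. Whether it is unsafe depends only on the seeds within distance $2R+1$ of $v$ in $G$.
\end{corollary}
\begin{proof}
If $v$ does not fail, then its output agrees with the adopted pairs on $N[v]$, so $v$ is safe. Now apply Lemma~\ref{lem:pretend}. The pair adopted by $u$ depends only on the seeds within distance $2R$ of $u$ in $G$.
\end{proof}

\subsection{Distributed Algorithm and Node-Averaged Complexity}\label{ssec:alg}

\para{The algorithm.}
\begin{enumerate}
\item Compute a schedule as in Corollary~\ref{cor:schedule}, using algorithm (a) with $N=p^{-L/9}$ and $R=c_0L$.
\item Build the buffer of Definition~\ref{def:buffer}. Finished nodes output the fixed values and terminate.
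\item Each unfinished node learns its connected component in the subgraph of $G$ induced by the unfinished nodes. All nodes of a component pick the same solution of their part of the residual instance, and they terminate.
\end{enumerate}

Corollary~\ref{cor:schedule} applies because $2R+4\le6c_0L\le cL/9$. Since $eqD\le1$, the residual instance has a solution by the LLL. So by Lemma~\ref{lem:buffer}, the output is always correct. It remains to bound the time of the third step. We use the standard counting argument that goes back to Beck~\cite{Beck91}.

\begin{lemma}\label{lem:components}
Let $K_v$ be the component of $v$ in the third step, with $K_v=\emptyset$ if $v$ is finished. Then $\E[|K_v|]\le1$.
\end{lemma}
\begin{proof}
Let $s=2L+2R+1\le5c_0L$. By Lemma~\ref{lem:buffer} and Corollary~\ref{cor:schedule}, whether a node is finished depends only on the seeds within distance $s$. Moreover, a node is unfinished with probability at most
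\[
D^{2L}/N\le D^{2L-15c_0L}\le D^{-2s-3}.
\]

Suppose that $|K_v|>(k-1)D^{2s}$ for an integer $k\ge1$. Start with $S=\{v\}$. While $|S|<k$, some node of $K_v$ has distance more than $2s$ from $S$ in $G$. Since $K_v$ is connected, some node of $K_v$ has distance exactly $2s+1$ from $S$, and we add it to $S$. We end with $k$ unfinished nodes that have pairwise distance more than $2s$ and form a connected set in $G^{2s+1}$.

There are at most $4^{k-1}$ ordered rooted trees with $k$ nodes, so there are at most $(4D^{2s+1})^{k-1}$ candidates for $S$. The nodes of a candidate are unfinished independently of each other. Therefore
\[
\E[|K_v|]\le D^{2s}\sum_{k\ge1}(4D^{2s+1})^{k-1}D^{-(2s+3)k}
=D^{-3}\sum_{k\ge1}(4/D^2)^{k-1}\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
As $D\le d^2$, the assumption $p\le D^{-c}$ holds for $C\ge2c$. The first two steps take $O(L)$ rounds, and $v$ spends $O(|K_v|)$ rounds in the third. By Lemma~\ref{lem:components}, we get $\E[T_v]=O(L)$ for every node $v$.
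\end{proof}

\section{A Deterministic Algorithm for Bounded Degrees}\label{sec:det}

We say that an instance has \emph{type $D$} if it is a $(D,D^{-c})$-instance. The algorithm runs in epochs. Each epoch replaces the current instance by one that has a larger type and far fewer nodes. Let
\[
\alpha=2c_0+1,\qquad \beta=(\alpha+3)c_0+1,
\]
and let $D_*$ be a sufficiently large absolute constant. The estimates in this section use $D\ge D_*$ without further mention.

\subsection{One Epoch}

\begin{lemma}\label{lem:epoch}
Let $I$ be an instance of type $D\ge D_*$ with $m\le n$ nodes, which have unique $O(\log n)$-bit identifiers. Let
\[
D'=2^{D^\alpha},\qquad N=2^{(D')^{D}}.
\]
In $2^{D^\beta}\log^* n$ deterministic rounds on the dependency graph of $I$, we can fix some variables of $I$ and compute an instance $I'$ of type $D'$ with the following properties.
\begin{enumerate}
\item The nodes of $I'$ are at most $m/\sqrt N$ of the nodes of $I$. All variables used by the other nodes of $I$ are fixed.
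\item Every solution of $I'$ yields a solution of $I$ that extends the fixed values. A node of $I'$ obtains its output for $I$ from its output for $I'$ without communication.
\item Nodes that are adjacent in $I'$ have distance at most $D^\alpha$ in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Finding a schedule.} Apply Corollary~\ref{cor:schedule} with algorithm (b) and parameter $N$. Since $\log\log N=D^{\alpha+1}$, we can take $R=(D^2\cdot D^{\alpha+1})^{c_0}=D^{\beta-1}$, and then $D^{2R+4}\le N$. With random seeds, the expected number of unsafe nodes is at most $m/N$. Whether a node is unsafe depends on the seeds within distance $s=2R+1$.

We choose the seeds by the method of conditional expectations. First, we color the nodes with $D^{2s}$ colors so that nodes of the same color have distance more than $2s$. This takes $O(s(D^{2s}+\log^* n))$ rounds~\cite{BEK14}. Then we go through the colors. When it is the turn of $u$, it picks a seed that does not increase the conditional expected number of unsafe nodes in $B_s(u)$. This takes $O(s)$ rounds. No node is affected by two seeds of the same color, so the total conditional expectation never increases.

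We obtain a schedule with at most $m/N$ unsafe nodes, and we build its buffer. By Lemma~\ref{lem:buffer}, at most $D^{2L}m/N\le m/\sqrt N$ nodes are unfinished. The residual instance $J$ is a $(D,D^{-c/8})$-instance.

\emph{Restoring the criterion.} Consider algorithm (b) for $J$ with parameter $N'=(D')^c$. Since $\log\log N'=\log(cD^\alpha)\le D$, we can take its running time to be $R'=D^{2c_0}$. We do not run this algorithm, but use it to define $I'$. The variables of $I'$ are the seeds of the nodes of $J$. The event of a node $v$ is that $v$ fails, and it uses the seeds within distance $R'+1$ of $v$ in $J$.

Nodes that are adjacent in $I'$ have distance at most $2R'+2\le D^\alpha$ in $J$, which gives the third property. Closed neighborhoods in $I'$ have size at most $D^{2R'+2}\le D'$. By Lemma~\ref{lem:pretend}, each event of $I'$ has probability at most $1/N'$. So $I'$ has type $D'$.

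A solution of $I'$ is a choice of seeds for which the algorithm solves $J$. The output of $v$ for $I'$ contains all the seeds that it needs to compute its output for $J$. Together with Lemma~\ref{lem:buffer}, this gives the second property.

The total time is $2^{O(D^{\beta-1}\log D)}\log^* n\le2^{D^\beta}\log^* n$.
\end{proof}

\subsection{The Algorithm and Its Node-Averaged Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $C\ge2c\log D_*$. Then the input $I_1$ has type $D_1=\max\{d+1,D_*\}$. Let $G$ be its dependency graph. Epoch $i$ applies Lemma~\ref{lem:epoch} to $I_i$. It produces an instance $I_{i+1}$ of type $D_{i+1}=2^{D_i^\alpha}$ with at most $n/\sqrt{N_i}$ nodes, where $\log N_i=D_{i+1}^{D_i}$.

\emph{Correctness.} After finitely many epochs, the instance is empty. Applying the second property of Lemma~\ref{lem:epoch} backwards gives a solution of $I_1$. Consider a node of $I_i$ that is not a node of $I_{i+1}$. At the end of epoch $i$, it knows its output for $I_i$. From this, it computes its outputs for $I_{i-1},\dots,I_1$ by itself.

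\emph{Communication.} For each edge of $I_i$ we maintain a \emph{route}, which is a walk in $G$ of length at most $D_i$ between its endpoints. The routes of $I_1$ are single edges. Each route of $I_{i+1}$ is a concatenation of at most $D_i^\alpha$ routes of $I_i$, so its length is at most $D_i^{\alpha+1}\le D_{i+1}$. At the end of epoch $i$, the nodes on the new routes are notified. A node terminates if it is neither a node of $I_{i+1}$ nor on a route of $I_{i+1}$. Such a node knows its output and is not used by any later epoch. Including this step, epoch $i$ fits into $2^{2D_i^\beta}\log^* n$ rounds on $G$.

\emph{Average time.} The first epoch takes $O(\log^* n)$ rounds, because $D_1$ is a constant. A node that takes part in epoch $i+1$ is within distance $D_{i+1}$ of a node of $I_{i+1}$ in $G$. We have $D_1^{D_{i+1}}\le2^{D_{i+1}^\beta}$ and $\sqrt{N_i}\ge2^{4D_{i+1}^\beta}$. So epoch $i+1$ contributes at most
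\[
\frac{D_1^{D_{i+1}}}{\sqrt{N_i}}\cdot2^{2D_{i+1}^\beta}\log^* n\ \le\ 2^{-D_{i+1}^\beta}\log^* n
\]
to the average running time. These contributions sum to at most $\log^* n$.

\emph{Lower bound.} On a cycle, give each edge a uniform color out of $\lceil1/p\rceil$ colors, and let $A_v$ be the event that the two edges of $v$ have the same color. Solutions are proper edge colorings. This LCL needs $\Omega(\log^* n)$ rounds in the worst case~\cite{Lin92}. For LCLs on cycles, the deterministic node-averaged and worst-case complexities agree asymptotically~\cite{Feu17}.
\end{proof}

\section{Lower Bounds for Large Degrees}\label{sec:lower}

\subsection{The Hard Instances}

Let $b=\sqrt{2d\ln(1/p)}$. A graph of maximum degree at most $d$ defines an \emph{orientation instance} as follows. Each edge has one variable, which is a uniformly random orientation of that edge. The event $A_v$ is that the indegree of $v$ exceeds its outdegree by more than $b$. The dependency graph is the graph itself, and Hoeffding's inequality gives $\Pr[A_v]\le e^{-b^2/(2d)}=p$. Every graph has an orientation in which indegree and outdegree differ by at most $1\le b$ at all nodes, so these instances are solvable.

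\subsection{Some Useful Ingredients}

We need two classical facts. The second is the counting argument behind a theorem of Erd\H{o}s on dense hypergraphs.

\begin{lemma}[\cite{ES63}]\label{lem:girth}
For all $d,g\ge3$, there is a $d$-regular graph of girth at least $g$ with at most $4d^g$ nodes.
\end{lemma}

\begin{lemma}[cf.~\cite{Erd64}]\label{lem:box}
Let $\Omega$ be an event of probability $\mu$ in a product of $h$ probability spaces. Draw $k$ independent samples $\omega_{v,1},\dots,\omega_{v,k}$ from each space $v\in\{1,\dots,h\}$. With probability at least $\mu^{k^h}$, all $k^h$ tuples $(\omega_{1,i_1},\dots,\omega_{h,i_h})$ lie in $\Omega$.
\end{lemma}
\begin{proof}
Let $\mu_j$ be the probability that all tuples lie in $\Omega$ when we draw $k$ samples from each of the first $j$ spaces and one sample from each of the others. In this experiment, let $Y$ be the conditional probability of success given all samples except the one from space $j+1$. Then $\mu_{j+1}=\E[Y^k]\ge\E[Y]^k=\mu_j^k$. Since $\mu_0=\mu$, the claim follows.
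\end{proof}

\subsection{Lifting the Early Outputs}

The next proof uses the fact that nodes cannot distinguish a graph from its covering graphs, an idea that goes back to Angluin~\cite{Ang80}. Lemma~\ref{lem:box} lets us use it in the presence of identifiers and random seeds.

\begin{lemma}\label{lem:lower}
There is an absolute constant $c_1$ with the following property. Let $t\ge1$ be an integer such that $t+2<d/(4b)$ and $c_1t\log d\le\log\log\log n$. Then every algorithm for the $n$-node orientation instances has node-averaged complexity more than $t/8$.
\end{lemma}
\begin{proof}
Suppose that an algorithm $\mathcal A$ has node-averaged complexity at most $t/8$. Let $k=2t+4$. Let $H$ be a $d$-regular graph of girth at least $k$ with $h\le4d^k$ nodes, and fix its port numbers and local inputs. Let $\mu=2^{-(d+1)h-2}$. Since $h=d^{O(t)}$, a large enough $c_1$ ensures that
\begin{equation}\label{eq:n}
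\mu^{k^h}\ge n^{-1/2}\qquad\text{and}\qquad kh\le\log n .
\end{equation}
The \emph{label} of a node consists of its identifier and its seed. In a random label, the identifier is uniform in $\{1,\dots,n\}$. We always run $\mathcal A$ with the parameter $n$.

\emph{A likely pattern.} Take $\lfloor n/h\rfloor$ disjoint copies of $H$, add isolated nodes to reach $n$ nodes, and assign the identifiers by a random permutation. The copies contain at least $n/2$ nodes, and the executions in them are identically distributed. So the expected average running time within one copy is at most $t/4$. By Markov's inequality, the expected fraction of its nodes that run for more than $t$ rounds is at most $1/4$. Hence, with probability at least $1/2-1/n$, at least half of its nodes give an output within $t$ rounds, and these outputs agree on shared edges.

Now give the nodes of $H$ independent random labels. The identifiers are distinct with probability at least $1-h^2/n$, and conditioned on this, we have the distribution just considered. So with probability at least $1/4$, the identifiers are distinct and the above outcome occurs.

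A \emph{pattern} consists of the set $W$ of nodes that give an output within $t$ rounds, together with their outputs. There are at most $2^{(d+1)h}$ patterns. Thus there is a set $\Omega$ of labelings of $H$, of probability at least $\mu$, that all have distinct identifiers and produce the same consistent pattern with $|W|\ge h/2$. This pattern orients all edges incident to $W$. We call these the \emph{oriented edges}; there are at least $dh/4$ of them.

\emph{The lifted graph.} Let $\widetilde H$ have the nodes $(v,i)$, for $v\in V(H)$ and the $k$ \emph{levels} $i\in\{-t-1,\dots,t+2\}$. For each oriented edge $u\to v$, join $(u,i)$ to $(v,i+1)$ whenever both nodes exist. For each other edge $\{u,v\}$ of $H$, join $(u,i)$ to $(v,i)$ for all $i$. The maximum degree of $\widetilde H$ is at most $d$. Each node $(v,i)$ with $-t\le i\le t+1$ has exactly one edge for each edge of $v$, and it inherits the port numbers and local input of $v$.

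Let $i\in\{0,1\}$. The ball of radius $t$ around $(v,i)$ lies in the levels $-t,\dots,t+1$. Since the girth of $H$ exceeds $2t+1$, the map $(u,j)\mapsto u$ is an isomorphism from this ball to the ball of radius $t$ around $v$ in $H$. In particular, the ball contains at most one copy of each node of $H$.

\emph{Forcing the pattern.} Give the nodes of $\widetilde H$ independent random labels. Let $\mathcal E$ be the event that their identifiers are distinct and that every way of selecting one copy of each node of $H$ gives a labeling in $\Omega$. By Lemma~\ref{lem:box} and~\eqref{eq:n},
\[
\Pr[\mathcal E]\ge n^{-1/2}-(\log n)^2/n>1/n .
\]
When the identifiers are distinct, we turn $\widetilde H$ into an $n$-node orientation instance by adding isolated nodes with the unused identifiers.

Assume that $\mathcal E$ occurs, and let $v\in W$ and $i\in\{0,1\}$. The radius-$t$ view of $(v,i)$ equals the view of $v$ under some labeling in $\Omega$. So $(v,i)$ gives the output that $v$ has in the pattern.

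Let $V^+$ be the set of nodes in the levels $1,\dots,t+2$. The edges with exactly one endpoint in $V^+$ are the edges $\{(u,0),(v,1)\}$, one for each oriented edge $u\to v$. Since $u\in W$ or $v\in W$, one endpoint of such an edge directs it into $V^+$. If the output were a solution, we would therefore have
\[
\frac{dh}{4}\le\sum_{z\in V^+}\bigl(\operatorname{indeg}(z)-\operatorname{outdeg}(z)\bigr)\le(t+2)hb .
\]
This contradicts $t+2<d/(4b)$. So $\mathcal A$ errs whenever $\mathcal E$ occurs. By averaging, there is a fixed assignment of distinct identifiers for which $\mathcal A$ errs with probability more than $1/n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $d/(4b)=\sqrt{d/(32\ln(1/p))}$. Apply Lemma~\ref{lem:lower} with the largest admissible $t$. If no $t\ge1$ is admissible, then the minimum in the theorem is $O(1)$, and there is nothing to prove.
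\end{proof}

\section{Open Questions}\label{sec:open}

Our randomized bounds match when $n$ is large compared to $d$. The size of $n$ that we need for this is dictated by Lemma~\ref{lem:box}.
\begin{oq}
For unrestricted $d$, where between $\Omega(\log\log\log n/\log\log\log\log n)$ and $O(\log\log n)$ does the randomized node-averaged complexity of the LLL lie?
\end{oq}

The algorithm of Theorem~\ref{thm:det} has node-averaged complexity $2^{d^{O(1)}}\log^* n$.
\begin{oq}
Can a deterministic algorithm achieve $d^{O(1)}\log^* n$, or even $O(\sqrt d+\log^* n)$?
\end{oq}

We made no attempt to minimize $C$, but our buffers do need polynomial slack.
\begin{oq}
Do Theorems~\ref{thm:rand} and~\ref{thm:det} hold under the criterion $ep(d+1)\le1-\varepsilon$, for constant $\varepsilon>0$?
\end{oq}

\appendix

\section{From the LLL to LCL Problems}\label{app:lcl}

An LCL problem has finitely many input and output labels, and a labeling is correct if it satisfies a constraint in the radius-$r$ ball of every node, for a constant $r$. We recall the reduction of~\cite{CP19} and check that it preserves node-averaged complexity.

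\begin{proof}[Proof of Corollary~\ref{cor:lcl}]
Suppose that an algorithm solves $\Pi$ on $N$-node graphs in $T=o(\log N)$ rounds. We let it draw its identifiers at random, and we truncate its seeds to finitely many bits. For each $N$, this can be done so that the error probability is at most $3/N$. Let $d=(\Delta+1)^{2(T+r+1)}$, and fix a constant $N$ that is large enough for $3/N\le d^{-C}$.

On an input graph of any size, take the seeds of this algorithm as variables. Let $A_v$ be the event that the constraint of $v$ is violated. This event uses the seeds in $B_{T+r}(v)$, so the dependency degree is at most $d$. The subgraph induced by $B_{T+r+1}(v)$ can be padded to an $N$-node graph, so $\Pr[A_v]\le3/N$. We solve this instance by Theorem~\ref{thm:rand} or Theorem~\ref{thm:det}. Each node then computes its label for $\Pi$ from the seeds in its own output.

One round on the dependency graph takes $O(1)$ rounds on the input graph. A node keeps forwarding messages until it learns that all nodes within distance $2(T+r)$ have terminated in the LLL algorithm. As in~\cite{BBKOS23}, we charge its running time to the last of these nodes. Each node is charged at most $d=O(1)$ times, so the node-averaged complexity grows by only a constant factor.
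\end{proof}

\end{document}
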